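\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,tikz-cd}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
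\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Tan}{\cT_{\mathrm{an}}}
\newcommand{\Tdisc}{\cT_{\mathrm{disc}}}
\newcommand{\Strloc}{\mathrm{Str}^{\mathrm{loc}}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Mod}{\textrm{-}\mathrm{Mod}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Analytic modules and integral extensions]{Analytic modules and integral extensions over an arbitrary structured topos}
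\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complex analytic structure $\cO$ on an $\infty$-topos, we identify the stabilization of the $\infty$-category of analytic structures over $\cO$ with the $\infty$-category of $\cO\alg$-modules. This proves a conjecture of Porta, without its hypercompleteness hypothesis. The comparison extends to non-archimedean and differentiable geometry. We then determine all the algebras left unchanged by complex relative analytification: they are the local integral ones.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Porta showed in \cite{Porta} that the modules over a derived $\C$-analytic space can be recovered from its analytic structure by stabilization. He conjectured that the same holds for every analytic structure on a hypercomplete $\infty$-topos. In this article we prove the conjecture for all $\infty$-topoi. We also answer the unstable question behind it: which algebras over an analytic structure coincide with their own analytification?

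\medskip
\paragraph{\textbf{Overview and organization}}
Let $\Tan$ be the category of open subsets of the spaces $\C^n$ and holomorphic maps, made into a pregeometry by the open immersions and the open coverings. A $\Tan$-structure $\cO$ on an $\infty$-topos $\cX$ has an underlying sheaf $\cO\alg$ of simplicial commutative $\C$-algebras. For a local morphism of structures $A\to\cO$, the forgetful functor
\[ \overline\Phi\colon \Strloc_{\Tan}(\cX)_{A//\cO}\longrightarrow \CAlg_\C(\cX)_{A\alg//\cO\alg} \]
has a left adjoint, the relative analytification. We write $R\to R\an$ for the unit. All our results come from a study of this map. Section~\ref{sec:modules} treats nilpotent extensions and modules, Section~\ref{sec:integral} finds the exact range in which the unit is an equivalence, and Section~\ref{sec:squarezero} gives the application to square-zero extensions.

\medskip
\paragraph{\textbf{Modules as spectrum objects}}
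Our first result is the following.

\begin{ithm}[Theorem~\ref{thm:modules}]\label{ithm:modules}
For every $\infty$-topos $\cX$ and every $\Tan$-structure $\cO$ on $\cX$, the comparison functor
\[ \Phi_\cO\colon \Sp\bigl(\Strloc_{\Tan}(\cX)_{/\cO}\bigr)\longrightarrow \cO\alg\Mod \]
is an equivalence.
\end{ithm}

For derived $\C$-analytic spaces this is \cite[Theorem 1.2]{Porta}. For hypercomplete $\cX$ it is the conjecture of \cite[\S1.6]{Porta}, where the equivalence is established on hearts when $\cX$ has enough points. The strongest earlier result we know is \cite[Theorem 4.5]{PY-rep}. There Porta and Yu treat complex and non-archimedean derived analytic spaces together, using $\Sp(\Ab(-))$ to allow positive characteristic. In both articles the topos has enough points, the homotopy sheaves of $\cO$ are coherent, and the proof goes through a flatness theorem for stalks.

We use neither stalks of $\cO$ nor flatness. The only geometric input is a form of Hadamard's lemma: a function that vanishes on a coordinate hyperplane is divisible by the coordinate. We call the pregeometries with this property \emph{Hadamard pregeometries} (Definition~\ref{def:hadamard}). They include those of complex analytic, real analytic and $C^\infty$ manifolds, and that of smooth rigid analytic spaces in any characteristic. For all of them we compare both spectrum objects and abelian group objects, so that the finiteness and hypercompleteness hypotheses also disappear from the comparison of Porta and Yu. As in \cite{PY-rep}, the stable statement is deduced from an unstable one.

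\begin{ithm}[Theorem~\ref{thm:infinitesimal}]\label{ithm:inf}
Let $A\to\cO$ be a local morphism of structures for a Hadamard pregeometry, on any $\infty$-topos. Suppose that every section of $\pi_0R$ is locally the sum of a section of $\pi_0A\alg$ and a nilpotent section with image zero in $\pi_0\cO\alg$. Then $R\to R\an$ is an equivalence.
\end{ithm}

The use of Hadamard's lemma as an axiom goes back to the Fermat theories of Dubuc and Kock \cite{DK}. The case of Theorem~\ref{ithm:inf} in which $R$ is a quotient of $A\alg$ is a variant of Lurie's results on unramified transformations of pregeometries \cite[\S\S10--11]{DAG-IX}; see also \cite{PY-nonarch}, and \cite{CS,Steffens} for $C^\infty$-rings and Fermat theories. In characteristic zero, derived algebras over a Fermat theory can also be studied through the differential graded models of \cite{CR,Nuiten,Pridham}. We claim no novelty for modules over such algebras, and in particular for modules over derived $C^\infty$-rings.

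\medskip
\paragraph{\textbf{The exact range of the comparison}}
In the complex case Theorem~\ref{ithm:inf} can be improved to a necessary and sufficient condition. Call a morphism of sheaves of algebras \emph{local} if it reflects the invertibility of sections.

\begin{ithm}[Theorem~\ref{thm:integral}]\label{ithm:integral}
Let $A\to\cO$ be a local morphism of $\Tan$-structures on any $\infty$-topos. The map $R\to R\an$ is an equivalence if and only if $R\to\cO\alg$ is local and $\pi_0R$ is integral over $\pi_0A\alg$.
\end{ithm}

\begin{icor}[Corollary~\ref{cor:unsliced}]
For every $\Tan$-structure $A$, the functor $B\mapsto B\alg$ is an equivalence from the $\Tan$-structures integral over $A$ to the sheaves of local algebras integral over $A\alg$.
\end{icor}

The classical prototype is the fact that a local ring finite over a ring of convergent power series is an analytic algebra \cite{GR}. A related derived statement, on base change along finite morphisms of derived affinoid spaces, is proved in \cite[\S4]{PY-hom}. Theorem~\ref{ithm:integral} is false for $C^\infty$ structures (Remark~\ref{rem:smooth}). We do not treat its non-archimedean analogue.

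\medskip
\paragraph{\textbf{Square-zero extensions}}
The structure theorem of \cite[\S2]{Porta} recognizes the analytic square-zero extensions of a derived $\C$-analytic space whose fiber lies in degrees $n$ to $2n$. Both restrictions can be removed.

\begin{ithm}[Theorem~\ref{thm:squarezero}]
Let $f$ be a local morphism of $\Tan$-structures on any $\infty$-topos, such that $f\alg$ is an effective epimorphism. Then $f$ is an analytic square-zero extension if and only if $f\alg$ is a square-zero extension.
\end{ithm}

\medskip
\paragraph{\textbf{The appendixes}}
Both appendixes serve the proof of Theorem~\ref{ithm:integral}. Appendix~\ref{app:exp} shows that a function whose exponential is algebraic must be integral over the base. Appendix~\ref{app:negligible} gives a vanishing criterion for sheafifications which does not require hypercompleteness.

\medskip
\paragraph{\textbf{Conventions}}
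We follow \cite{HTT,HA} for $\infty$-categories and \cite{DAG-V} for pregeometries, and write $\cS$ for the $\infty$-category of spaces. A $\cT$-structure on $\cX$ is a functor $\cT\to\cX$ that preserves finite products and pullbacks of admissible morphisms, and takes admissible coverings to effective epimorphic families. A natural transformation is \emph{local} if its naturality squares at admissible morphisms are pullbacks.

For a commutative ring $k$, let $\Tdisc$ be the category of affine spaces over $k$, and let $\CAlg_k(\cX)=\Strloc_{\Tdisc}(\cX)$ be the $\infty$-category of sheaves of simplicial commutative $k$-algebras. Put $\CAlg_k=\CAlg_k(\cS)$. Tensor products are derived, cofibers are taken in modules, and $M/(z_1,\dots,z_n)$ is the iterated cofiber of multiplication by the $z_j$.

For each $\infty$-topos $\cX$ we fix a small full subcategory $\cC$, closed under finite limits, such that $\cX\to\PSh(\cC)$ is fully faithful with a left exact left adjoint $L$ \cite[\S6.1.5]{HTT}. We call $L$ sheafification. The letters $V,W$ denote objects of $\cC$, and $\cO_V$, $R_V$ denote sections over $V$. ``Locally on $V$'' means after restriction along an effective epimorphic family $\{V_\alpha\to V\}$ in $\cC$. The sheaf $\pi_0R$ is the sheafification of $V\mapsto\pi_0(R_V)$.

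\section{Sheaves of modules for a pregeometry}\label{sec:modules}

\subsection{Statements of the results}
Let $\cT$ be a small pregeometry whose underlying $\infty$-category is an ordinary category, equipped with a functor $\Tdisc\to\cT$ that preserves finite products. We write $\bA^n$ for the image of affine $n$-space, and $\cH(U)$ for the $k$-algebra $\Hom(U,\bA^1)$. Restriction to $\Tdisc$ is denoted by $(-)\alg$.

\begin{defin}\label{def:hadamard}
We say that $\cT$ is a \emph{Hadamard pregeometry} if the following conditions hold.
\begin{enumerate}
\item[(H1)] Every object has an admissible covering by objects that admit an admissible morphism to some $\bA^n$.
\item[(H2)] Let $U\to\bA^m$ and $\Omega\to\bA^m\times\bA^1$ be admissible, and let $i\colon U\to\Omega$ be a morphism lying over the zero section. Let $z\in\cH(\Omega)$ be the last coordinate and let $f\in\cH(\Omega)$. If $zf=0$, then $f=0$ near $i$. If $f\circ i=0$, then $z$ divides $f$ near $i$.
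\end{enumerate}
Here ``near $i$'' means after pullback along some admissible $\Omega'\to\Omega$ through which $i$ factors.
\end{defin}

\begin{eg}
The pregeometry $\Tan$ is Hadamard. So are the pregeometries of complex analytic, real analytic and $C^\infty$ manifolds, and the \'etale pregeometry of smooth rigid analytic spaces over a non-archimedean field \cite[\S2]{PY-nonarch}. Indeed, (H1) is the existence of local coordinates. In each case $z$ is a non-zero-divisor in the sheaf of functions on $\Omega$, and the quotient by $z$ is the sheaf of functions on $\Omega_0=\{z=0\}$. Suppose $f\circ i=0$. Since $U\to\Omega_0$ is \'etale, the support of the class of $f$ modulo $z$ misses the image of $i$. The complement $\Omega'$ of this support is open (Zariski open in the rigid case), and the local quotients $f/z$ glue on $\Omega'$.
\end{eg}

From now on $\cT$ is a Hadamard pregeometry and $\cX$ is an arbitrary $\infty$-topos. For a local morphism $A\to\cO$ of $\cT$-structures, the functor
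\[ \overline\Phi=(-)\alg\colon \Strloc_\cT(\cX)_{A//\cO}\longrightarrow\CAlg_k(\cX)_{A\alg//\cO\alg} \]
has a left adjoint $\overline\Psi$ (Lemma~\ref{lem:sheafify}). We put $R\an=\overline\Phi\,\overline\Psi(R)$.

\begin{defin}
An object $R\in\CAlg_k(\cX)_{A\alg//\cO\alg}$ is \emph{infinitesimal} if every section of $\pi_0R$ is locally of the form $a+\epsilon$, where $a$ comes from $\pi_0A\alg$, and $\epsilon$ is nilpotent and has image zero in $\pi_0\cO\alg$.
\end{defin}

\begin{thm}\label{thm:infinitesimal}
If $R$ is infinitesimal, then $R\to R\an$ is an equivalence.
\end{thm}

\begin{thm}\label{thm:modules}
For every $\cT$-structure $\cO$ on $\cX$, the functor $(-)\alg$ induces equivalences
\begin{align*}
\Phi_\cO\colon\Sp\bigl(\Strloc_\cT(\cX)_{/\cO}\bigr)&\xrightarrow{\ \sim\ }\Sp\bigl(\CAlg_k(\cX)_{/\cO\alg}\bigr),\\
\Ab\bigl(\Strloc_\cT(\cX)_{/\cO}\bigr)&\xrightarrow{\ \sim\ }\Ab\bigl(\CAlg_k(\cX)_{/\cO\alg}\bigr).
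\end{align*}
\end{thm}

The first equivalence says that $\Tdisc\to\cT$ is a stable Morita equivalence in the sense of \cite[\S1.6]{Porta}. When $k$ contains $\mathbb Q$, its target is $\cO\alg\Mod$ by \cite[7.3.4.14]{HA}, as in \cite[\S1.1]{Porta}, and we obtain Theorem~\ref{ithm:modules}. The stabilization of the second equivalence is the comparison of \cite{PY-rep}.

We first express $\overline\Psi$ as the sheafification of a construction on sections. The sections $\cO_V$ need not satisfy the covering axiom, so this construction has to be set up without it. We then reduce both theorems to a statement on free algebras, which is where (H2) is used.

\subsection{Local algebras and relative analytification}
The objects with an admissible morphism to some $\bA^n$ span a full subcategory of $\cT$. It is closed under finite products and under passing to the source of an admissible morphism, and it covers every object. By \cite[Proposition 3.2.8]{DAG-V}, restriction to such a subcategory does not change $\Strloc_\cT(\cX)$. We therefore assume that \emph{every object of $\cT$ has an admissible morphism to some $\bA^n$}. For $\Tan$ this is already the case.

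Let $B\colon\cT\to\cX$ preserve finite products, and let $B\to\cO$ be a local transformation to a $\cT$-structure. Pasting of pullbacks shows that $B$ is a $\cT$-structure, and that any morphism over $\cO$ between two such functors is local. So $\Strloc_\cT(\cX)_{/\cO}$ is a full subcategory of $\Fun(\cT,\cX)_{/\cO}$, closed under limits. For admissible $U\to\bA^n$ we have
\begin{equation}\label{eq:conservative}
B(U)\simeq B(\bA^1)^n\times_{\cO(\bA^n)}\cO(U).
\end{equation}
Hence $\overline\Phi$ preserves limits and is conservative.

Let $\Alg_\cT$ be the $\infty$-category of functors $\cT\to\cS$ that preserve finite products, and put $h^U=\Hom(U,-)$. A \emph{prestructure} is an object $O\in\Alg_\cT$ that preserves pullbacks of admissible morphisms. Each $\cO_V$ is a prestructure. For a prestructure $O$, let $\Loc_O\subset(\Alg_\cT)_{/O}$ be the full subcategory of local morphisms $B\to O$.

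Given $x\in O(\bA^n)$, let $\cN(x)$ be the $\infty$-category of pairs $(U,u)$, where $U\to\bA^n$ is admissible and $u$ is a point of the fiber $O(U)_x$. The admissible morphisms to $\bA^n$ form a category with finite limits, on which $U\mapsto O(U)_x$ is left exact. So $\cN(x)$ has finite limits and is cofiltered. Define
\[ H_x=\colim_{(U,u)\in\cN(x)\op}h^U\in(\Alg_\cT)_{/O}, \]
where $h^U\to O$ classifies $u$. Then $H_x\alg=\colim\cH(U)$ is a discrete ring, the ring of germs at $x$.

\begin{lem}\label{lem:germs}
Let $O$ be a prestructure.
\begin{enumerate}
\item $\Loc_O$ is presentable, and is closed under limits and sifted colimits in $\Fun(\cT,\cS)_{/O}$.
\item $H_x$ belongs to $\Loc_O$ and corepresents $B\mapsto B(\bA^n)_x$. In particular $H_x\amalg H_y\simeq H_{(x,y)}$ in $\Loc_O$.
\item Every object of $\Loc_O$ is a sifted colimit of objects $H_x$.
\end{enumerate}
\end{lem}

\begin{proof}
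(1) Read on fibers over points of $O$, the conditions defining $\Loc_O$ say that $B$ is a local object for a small set of morphisms of $\Fun(\cT,\cS)_{/O}$. So $\Loc_O$ is an accessible localization. It is closed under sifted colimits because these commute with finite products and with base change in $\cS$.

(2) Let $Y'\to Y$ be admissible. Represent a point of $H_x(Y)$ by $f\colon U\to Y$, with $(U,u)\in\cN(x)$, and put $U''=U\times_YY'$. The fiber of $H_x(Y')$ over this point is
\[ \colim_{(U',u')\to(U,u)}\Hom_U(U',U''). \]
The colimit is indexed by the elements of the functor $U'\mapsto O(U')_u$, defined on admissible morphisms to $U$. By the Yoneda lemma it equals $O(U'')_u\simeq O(Y')_{f(u)}$. Thus $H_x\to O$ is local. For $B\in\Loc_O$ we have $\Map_{/O}(h^U,B)=B(U)_u\simeq B(\bA^n)_x$ for every $(U,u)$. Since $\cN(x)$ is weakly contractible, $\Map_{/O}(H_x,B)\simeq B(\bA^n)_x$.

(3) By (1) and (2), the $H_x$ are compact projective and closed under finite coproducts. They detect equivalences, as in \eqref{eq:conservative}. So they freely generate $\Loc_O$ under sifted colimits \cite[\S5.5.8]{HTT}.
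\end{proof}

\begin{construction}\label{con:Psi}
A \emph{pair} $(A,R)$ consists of $A\in\Alg_\cT$ and a morphism $A\alg\to R$ in $\CAlg_k$. Pairs form a presentable $\infty$-category, in which limits and sifted colimits are computed componentwise. The \emph{free pairs} $(h^U,\cH(U)[z_1,\dots,z_n])$ corepresent $(A,R)\mapsto A(U)\times R^n$. They are compact projective generators, closed under finite coproducts.

Let $\cD$ be the $\infty$-category of triples $(A,R,O)$, where $O$ is a prestructure and $(A,R)$ is a pair over $(O,O\alg)$. We do not require $A\to O$ to be local. Let $\cD'$ be the $\infty$-category of local morphisms $B\to O$ of prestructures, with all commutative squares as morphisms. Both are Cartesian fibrations over the $\infty$-category of prestructures, by pullback. The functor
\[ \cD'\longrightarrow\cD,\qquad (B\to O)\longmapsto(B,B\alg,O) \]
preserves Cartesian morphisms. On each fiber it preserves limits and sifted colimits, so it has a left adjoint. By \cite[7.3.2.6]{HA} these assemble into a left adjoint $\Psi\colon\cD\to\cD'$ relative to the base.

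Thus $\Psi(A,R,O)$ is the initial object $B\in\Loc_O$ with a morphism $(A,R)\to(B,B\alg)$ over $(O,O\alg)$. It is functorial in the whole triple. For fixed $O$, the functor $\Psi(-,-,O)\alg$ preserves sifted colimits. When $A\to O$ is local and is clear from the context, we write
\[ R\an=\Psi(A,R,O)\alg,\qquad C(R)=\cofib(R\to R\an). \]
\end{construction}

\begin{lem}\label{lem:sheafify}
Let $A\to\cO$ be a local morphism of $\cT$-structures on $\cX$.
\begin{enumerate}
\item The left adjoint $\overline\Psi$ exists. If $R'$ is a presheaf of algebras on $\cC$ under $A\alg$ and over $\cO\alg$, then $\overline\Psi(LR')$ is the sheafification of $V\mapsto\Psi(A_V,R'_V,\cO_V)$. The unit at $LR'$ is the sheafification of the maps $R'_V\to(R'_V)\an$.
\item Let $B\in\Strloc_\cT(\cX)_{A//\cO}$. If the unit at $B\alg$ is an equivalence, then $\overline\Phi$ induces an equivalence on $\Map(B,B')$ for every $B'$.
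\end{enumerate}
Consequently, if the unit is an equivalence on a replete full subcategory $\cB$ of $\CAlg_k(\cX)_{A\alg//\cO\alg}$, then $\overline\Phi$ restricts to an equivalence $\overline\Phi^{-1}(\cB)\to\cB$.
\end{lem}

\begin{proof}
(1) Put $E_V=\Psi(A_V,R'_V,\cO_V)$. As $L$ is left exact, $LE$ preserves finite products and is local over $\cO$. If $B\to\cO$ is local, so is each $B_V\to\cO_V$. Hence, with mapping spaces taken under $A$ and over $\cO$, or their underlying algebras,
\[ \Map(LE,B)\simeq\Map(E,B)\simeq\Map(R',B\alg)\simeq\Map(LR',B\alg). \]
(2) By a triangle identity and the conservativity of $\overline\Phi$, the counit $\overline\Psi(B\alg)\to B$ is an equivalence. This gives (2), and the last assertion follows.
\end{proof}

\subsection{Reduction to free algebras}
The following proposition will be proved in \S\ref{subsec:free}.

\begin{prop}\label{prop:free}
Let $O$ be a prestructure and $A\in\Loc_O$. Map $A\alg[z]=A\alg[z_1,\dots,z_n]$ to $O\alg$ by $z_j\mapsto0$. Then $C(A\alg[z])/(z_1,\dots,z_n)\simeq0$.
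\end{prop}

\begin{cor}\label{cor:sections}
Let $O$ be a prestructure, $A\in\Loc_O$ and $R\in(\CAlg_k)_{A\alg//O\alg}$. Suppose that every element of $\pi_0R$ has the form $a+\epsilon$, with $a$ coming from $\pi_0A\alg$ and $\epsilon$ a nilpotent element of the kernel of $\pi_0R\to\pi_0O\alg$. Then $R\to R\an$ is an equivalence.
\end{cor}

\begin{proof}
Write $R$ as a sifted colimit of finitely generated polynomial $A\alg$-algebras $R_i$, mapped to $O\alg$ through $R$. The functor $C$ preserves sifted colimits, and relative tensor products preserve them in their three variables jointly. Therefore
\[ C(R)\simeq\colim_i\,R\otimes_{R_i}C(R_i). \]
Fix $i$. After translating the variables by elements of $A\alg$, we can assume that $R_i=A\alg[z_1,\dots,z_n]$, with each $z_j$ nilpotent in $\pi_0R$ and zero in $\pi_0O\alg$. By Proposition~\ref{prop:free}, the $R$-module $M=R\otimes_{R_i}C(R_i)$ satisfies $M/(z_1,\dots,z_n)\simeq0$. So $z_n$ acts both invertibly and nilpotently on $M/(z_1,\dots,z_{n-1})$, which must vanish. By descending induction $M\simeq0$. Hence $C(R)\simeq0$.
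\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinitesimal}]
The elements of $\pi_0(R_V)$ of the form $a+\epsilon$, as in Corollary~\ref{cor:sections}, form a subring. Let $R'_V\subset R_V$ be the union of the corresponding components. This defines a presheaf $R'$ of $A\alg$-algebras. The map $R'\to R$ is a monomorphism, and it is locally surjective by hypothesis. So $LR'\to R$ is both a monomorphism and an effective epimorphism, hence an equivalence. Each $R'_V\to(R'_V)\an$ is an equivalence by Corollary~\ref{cor:sections}, and we conclude by Lemma~\ref{lem:sheafify}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
Neither $\Sp$ nor $\Ab$ changes on passing to pointed objects. We therefore take $A=\cO$ and consider
\[ \overline\Phi\colon\cA=\Strloc_\cT(\cX)_{\cO//\cO}\longrightarrow\cB=\CAlg_k(\cX)_{\cO\alg//\cO\alg}. \]
Let $\cB'\subset\cB$ consist of the infinitesimal objects, and let $\cA'$ be its preimage. By Theorem~\ref{thm:infinitesimal} and Lemma~\ref{lem:sheafify}, $\cA'\to\cB'$ is an equivalence.

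Suppose that $R\in\cB$ has a multiplication $\mu\colon R\times_{\cO\alg}R\to R$ in $\cB$ that is unital up to homotopy. Write $\pi_0(R_V)=\pi_0(\cO_V\alg)\oplus I$. Since the augmentation splits, $\pi_0$ preserves the fiber product $R_V\times_{\cO_V\alg}R_V$. For $\epsilon,\epsilon'\in I$ we get
\[ \epsilon\epsilon'=\mu(\epsilon,0)\,\mu(0,\epsilon')=\mu(0,0)=0. \]
Thus $R$ belongs to $\cB'$.

A spectrum object is a reduced excisive functor on finite pointed spaces, and each of its values is a loop object. An abelian group object is a product-preserving functor on the Lawvere theory of abelian groups. In both cases all the values carry unital multiplications. So such functors with target $\cB$ factor through $\cB'$, and those with target $\cA$ factor through $\cA'$. Both kinds of functors are defined by requiring certain finite diagrams to be limit diagrams. As $\overline\Phi$ preserves and reflects finite limits, the equivalence $\cA'\simeq\cB'$ identifies them.
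\end{proof}

\subsection{The case of free algebras}\label{subsec:free}

\begin{lem}\label{lem:hadamard}
Let $O$ be a prestructure and $x\in O(\bA^m)$. Let $z$ be the last coordinate on $\bA^{m+1}$. Restriction along the zero section gives an exact sequence
\[ 0\longrightarrow H_{(x,0)}\alg\xrightarrow{\ z\ }H_{(x,0)}\alg\xrightarrow{\ \rho\ }H_x\alg\longrightarrow0, \]
in which $\rho$ is split by pullback along the projection $\bA^{m+1}\to\bA^m$.
\end{lem}

\begin{proof}
The splitting and the relation $\rho(z)=0$ are clear. Represent a germ by $f\in\cH(\Omega)$, with $(\Omega,\omega)\in\cN(x,0)$. Let $\Omega_0$ be the pullback of $\Omega$ along the zero section. Since $O$ preserves this pullback, $\omega$ comes from a point $\omega_0$ with $(\Omega_0,\omega_0)\in\cN(x)$. The germ $\rho(f)$ is represented by $f|_{\Omega_0}$.

Suppose that the germ of $zf$ vanishes. After refining $(\Omega,\omega)$ we have $zf=0$. By (H2), $\Omega_0\to\Omega$ factors through an admissible $\Omega'\to\Omega$ on which $f=0$. The image of $\omega_0$ in $O(\Omega')$ lifts $\omega$, so the germ of $f$ vanishes.

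Suppose that $\rho(f)=0$. Then $f|_U=0$ for some $(U,u)\to(\Omega_0,\omega_0)$ in $\cN(x)$. By (H2), $U\to\Omega$ factors through an admissible $\Omega'\to\Omega$ on which $z$ divides $f$. The image of $u$ in $O(\Omega')$ lifts $\omega$, so $z$ divides the germ of $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
By the universal properties, $\Psi(A,A\alg[z],O)$ is the coproduct $A\amalg H_0$ in $\Loc_O$, where $0\in O(\bA^n)$. We must show that
\[ A\alg\longrightarrow(A\amalg H_0)\alg/(z_1,\dots,z_n) \]
is an equivalence. Both sides preserve sifted colimits in $A$. By Lemma~\ref{lem:germs} we can assume $A=H_x$, and then $A\amalg H_0=H_{(x,0,\dots,0)}$. Now apply Lemma~\ref{lem:hadamard} $n$ times.
\end{proof}

This completes the proofs of Theorems~\ref{thm:infinitesimal} and~\ref{thm:modules}.

\begin{rem}
Condition (H2) is necessary for Corollary~\ref{cor:sections}. In the situation of (H2), take $O=h^U$ and let $x$ be the morphism $U\to\bA^m$. Put $A=H_{(x,0)}$ and $R=A\alg\otimes_{k[z]}k$. The universal property gives $\Psi(A,R,O)=H_x=h^U$. So the corollary asserts that $z$ is a non-zero-divisor in $H_{(x,0)}\alg$ with quotient $\cH(U)$, and this is (H2).

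Some hypothesis is also needed in Theorem~\ref{thm:modules}. Take open subsets of the spaces $\mathbb R^n$ with continuous maps, $\cX=\cS$ and $\cO(U)=U$. In any structure over $\cO$, each element of the augmentation ideal is the cube of another. So the dual numbers do not underlie such a structure, and $\Phi_\cO$ is not essentially surjective.
\end{rem}

\section{Integral extensions}\label{sec:integral}

\subsection{Statements of the results}
In this section $\cT=\Tan$. A morphism $R\to R'$ in $\CAlg_\C(\cX)$ is \emph{local} if each map $\pi_0(R_V)\to\pi_0(R'_V)$ reflects units. This can be checked on the sheaves $\pi_0$, since multiplication by a locally invertible section is an equivalence. An $A\alg$-algebra $R$ is \emph{integral} if every section of $\pi_0R$ is locally a root of a monic polynomial over $\pi_0A\alg$.

\begin{thm}\label{thm:integral}
Let $A\to\cO$ be a local morphism of $\Tan$-structures on an $\infty$-topos $\cX$. For $R\in\CAlg_\C(\cX)_{A\alg//\cO\alg}$ the following conditions are equivalent:
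\begin{enumerate}
\item $R\to R\an$ is an equivalence;
\item $R\to\cO\alg$ is local and $\pi_0R\to\pi_0R\an$ is an epimorphism of sheaves of sets;
\item $R\to\cO\alg$ is local and $R$ is integral over $A\alg$.
\end{enumerate}
\end{thm}

We say that $R$ is a \emph{sheaf of local algebras} if $\pi_0R$ is a local ring object. This means that $1=0$ holds only over the initial object, and that if $r+r'$ is invertible, then locally $r$ or $r'$ is invertible.

\begin{cor}\label{cor:unsliced}
Let $A$ be a $\Tan$-structure on $\cX$. The functor $(-)\alg$ is an equivalence from the full subcategory of $\Strloc_{\Tan}(\cX)_{A/}$ on the $B$ with $B\alg$ integral, to the full subcategory of $\CAlg_\C(\cX)_{A\alg/}$ on the integral sheaves of local algebras.
\end{cor}

For a prestructure $B$ and an open immersion $\Omega\subset Y$, the map $B(\Omega)\to B(Y)$ is a monomorphism, because $\Omega\times_Y\Omega=\Omega$. The subspace $B(\C^\times)\subset B(\C)$ consists of the units. Indeed, the function $1/z$ provides inverses. Conversely, if $bc=1$, then $(b,c)$ lies in the value of $B$ on $\{z_1z_2\neq0\}=\C^\times\times\C^\times$. It follows that $R\an\to\cO\alg$ is always local, so that (1) implies (2).

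We prove (3)$\Rightarrow$(1) in \S\S\ref{subsec:reduction}--\ref{subsec:weierstrass}, (2)$\Rightarrow$(3) in \S\ref{subsec:converse}, and the corollary in \S\ref{subsec:unsliced}.

\subsection{Reduction to free pairs}\label{subsec:reduction}
Assume (3). Unlike in Section~\ref{sec:modules}, the unit need not be an equivalence on sections. We will show instead that its cofiber is \emph{negligible}, meaning that it sheafifies to zero as a presheaf of spectra. The properties of this notion are collected in Appendix~\ref{app:negligible}.

For $W\in\cC$ and a pair $e=(B,S)$ with a morphism to $(A_W,R_W)$, put
\[ \Lambda_W(e)=\Psi(B,B\alg,\cO_W)\alg\otimes_{B\alg}S,\qquad G_W(e)=\Psi(B,S,\cO_W)\alg. \]
There is a natural map $\Lambda_W(e)\to G_W(e)$. Since $A_W\to\cO_W$ is local, $B\to A_W$ factors through $\Psi(B,B\alg,\cO_W)$. This gives a map $\Lambda_W(e)\to R_W$. Both maps lie over $\cO_W\alg$. Define
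\[ F_W(e)=R_W\otimes_{\Lambda_W(e)}\cofib\bigl(\Lambda_W(e)\to G_W(e)\bigr). \]
By Construction~\ref{con:Psi}, this is functorial in $W$ and $e$ together, and it preserves sifted colimits in $e$. A pair $e$ over $(A_V,R_V)$ therefore defines a presheaf of spectra $F(e)\colon W\mapsto F_W(e)$ on $\cC_{/V}$.

\begin{prop}\label{prop:weierstrass}
Let $e=(h^U,\cH(U)[z_1,\dots,z_n])$ be a free pair over $(A_V,R_V)$. Suppose that for each $j$ some monic polynomial $P_j\in\cH(U)[z_j]$ maps to zero in $\pi_0(R_V)$. Then $F(e)$ is negligible.
\end{prop}

\begin{proof}[Proof of (3)$\Rightarrow$(1), assuming Proposition~\ref{prop:weierstrass}]
Let $R'_V\subset R_V$ be the union of the components that are integral over $\pi_0(A_V\alg)$. As in the proof of Theorem~\ref{thm:infinitesimal}, $R'$ is a presheaf of algebras with $LR'\simeq R$.

\emph{Step 1.} We claim that $F(A_V,R'_V)$ is negligible on $\cC_{/V}$ for each $V$. Negligible presheaves are closed under colimits, and $R'_V$ is a sifted colimit of polynomial $A_V\alg$-algebras. So it suffices to treat a pair $(A_V,A_V\alg[z_1,\dots,z_n])$ in which each $z_j$ maps into $R'_V$. Choose monic equations for the images of the $z_j$. Their coefficients define a morphism $h^{\C^l}\to A_V$. In $(\Alg_\cT)_{h^{\C^l}/}$, the objects $h^{\C^l\times U'}$ are compact projective generators, closed under finite coproducts. So $A_V$ is a sifted colimit of such objects, and our pair is the corresponding colimit of the free pairs
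\[ \bigl(h^{\C^l\times U'},\ \cH(\C^l\times U')[z_1,\dots,z_n]\bigr). \]
Proposition~\ref{prop:weierstrass} applies to each of them, and the claim follows.

\emph{Step 2.} The formula $N(W\to V)=F_W(A_V,R'_V)$ defines a presheaf on $\Fun(\Delta^1,\cC)$. By Step 1 and Proposition~\ref{prop:diagonal}, the presheaf
\[ V\longmapsto N(\mathrm{id}_V)=R_V\otimes_{R'_V}C(R'_V) \]
is negligible. The cofiber of $R'\to R$ is a presheaf of abelian groups whose sections vanish locally, so it is negligible too. Tensoring it with $C(R'_V)$ over $R'_V$, we deduce that $V\mapsto C(R'_V)$ is negligible. Sheafification commutes with $\Omega^\infty$, so Lemma~\ref{lem:sheafify}(1) shows that $R\to R\an$ is an equivalence.
\end{proof}

\subsection{The case of free pairs}\label{subsec:weierstrass}
We write $\cH_{Y,y}$ for the ring of germs of holomorphic functions at a point $y$ of $Y$.

\begin{proof}[Proof of Proposition~\ref{prop:weierstrass}]
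Put $Y=U\times\C^n$, with projection $p\colon Y\to U$. The pair $e$ determines a section $\xi=(x,y)\colon V\to\cO(Y)$. Since $\cO$ is a $\Tan$-structure, the assignment $\Omega\mapsto V\times_{\cO(Y)}\cO(\Omega)$ preserves finite intersections and all unions of open subsets of $Y$. It thus defines a geometric morphism $g\colon\cX_{/V}\to\Sh(Y)$. For a presheaf $E$ on $Y$ and $W\in\cC_{/V}$, put
\[ (\xi^*E)_W=\colim_{\Omega}E(\Omega), \]
where $\Omega$ runs through the filter of open subsets with $\xi|_W\in\cO_W(\Omega)$. The sheafification of $\xi^*E$ is the inverse image under $g$ of the sheafification of $E$. Indeed, both constructions preserve colimits, and they agree on representables.

Consider the following presheaves of rings on $Y$:
\[ E_0(\Omega)=\cH(p(\Omega))[z]\longrightarrow E_1(\Omega)\longrightarrow E_2(\Omega)=\cH(\Omega). \]
Here $E_1(\Omega)$ is the localization of $E_0(\Omega)$ at the polynomials with no zero on $\Omega$. By Lemma~\ref{lem:germs}(2), applied to $\cO_W$,
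\[ \Lambda_W(e)=H_{x|_W}\alg[z]=(\xi^*E_0)_W,\qquad G_W(e)=H_{\xi|_W}\alg=(\xi^*E_2)_W. \]
The ring $(\xi^*E_1)_W$ is a localization of $\Lambda_W(e)$ at elements that are invertible in $G_W(e)$. These are invertible in $\cO_W\alg$, hence in $R_W$ by locality. So $R_W\otimes_{\Lambda_W(e)}(\xi^*E_1)_W\simeq R_W$, and
\[ F(e)\simeq R\otimes_{\xi^*E_0}\xi^*Q,\qquad\text{where } Q=\cofib(E_1\to E_2). \]

We claim that all stalks of $Q/(P_1,\dots,P_n)$ vanish. Let $(u,w)\in Y$, and let $\mathfrak n$ be the corresponding maximal ideal of $\cH_{U,u}[z]$. The stalk of $E_1\to E_2$ is
\[ \cH_{U,u}[z]_{\mathfrak n}\longrightarrow\cH_{Y,(u,w)}. \]
If some $P_j$ does not vanish at $(u,w)$, it is a unit on both sides and the claim is clear. Otherwise, by Weierstrass preparation, $P_j$ is the product of a polynomial not vanishing at $(u,w)$ and a Weierstrass polynomial $P'_j$ in $z_j-w_j$ of degree $d_j\geq1$. The $P'_j$ form a regular sequence in both rings, and both quotients are free over $\cH_{U,u}$ on the monomials $z^\alpha$ with $\alpha_j<d_j$. On the right this follows from Weierstrass division, one variable at a time. On the left it follows from division of polynomials, since the finite $\cH_{U,u}$-algebra $\cH_{U,u}[z]/(P'_1,\dots,P'_n)$ is already local. This proves the claim.

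The complex $Q/(P_1,\dots,P_n)$ is bounded, so its sheafification on $Y$ is zero. Hence $\xi^*Q/(P_1,\dots,P_n)$ is negligible, and so is $F(e)/(P_1,\dots,P_n)$. But $F(e)$ is a presheaf of $R_V$-modules, and the $P_j$ vanish in $\pi_0(R_V)$. Therefore $F(e)$ is a direct summand of $F(e)/(P_1,\dots,P_n)$, and it is negligible.
\end{proof}

\subsection{The converse}\label{subsec:converse}
We will show that a section $b$ of $R$ is integral as soon as $\exp(b)\in R\an$ comes from $R$. The first step is to trace such a relation back to one between holomorphic functions.

\begin{lem}\label{lem:witness}
Let $O$ be a prestructure, $A\in\Loc_O$ and $R\in(\CAlg_\C)_{A\alg//O\alg}$. Let $b,c\in\pi_0R$ satisfy $\exp(b)=c$ in $\pi_0R\an$. Then there exist
\begin{itemize}
\item a free pair $(h^U,\cH(U)[z_1,\dots,z_n])$ over $(A,R)$ with $z_1\mapsto b$ and $z_2\mapsto c$, defining a point $\xi\in O(U\times\C^n)$,
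\item elements $p_1,\dots,p_l$ of the kernel of $\cH(U)[z]\to\pi_0R$, and
\item an open subset $\Omega\subset U\times\C^n$ with $\xi\in O(\Omega)$,
\end{itemize}
such that $e^{z_1}-z_2\in(p_1,\dots,p_l)\,\cH(\Omega)$.
\end{lem}

\begin{proof}
Let $I$ be the $\infty$-category of free pairs over $(A,R)$. It has finite coproducts, and $(A,R)$ is its colimit. For $i=(h^U,\cH(U)[z])$ in $I$, put $Y_i=U\times\C^n$, and let $\xi_i\in O(Y_i)$ be the associated point. Put $G_i=H_{\xi_i}\alg$. By Construction~\ref{con:Psi}, $\pi_0R\an$ is the colimit of the sets $G_i$. Let $J_i\subset G_i$ be the ideal generated by the kernel of $\cH(U)[z]\to\pi_0R$. The transition maps preserve these ideals.

For $f\in G_i$ and $f'\in G_{i'}$, write $f\sim f'$ if $f-f'\in J_{i\amalg i'\amalg j}$ for some $j\in I$. This relation is symmetric and transitive. A morphism $i\to i'$ gives a map $\alpha\colon Y_{i'}\to Y_i$ whose components $\alpha_q$ lie in the polynomial ring of $i'$. We claim that $f\sim f\circ\alpha$.

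Represent $f$ on an open subset $\Omega\subset Y_i\subset\C^N$ with $\xi_i\in O(\Omega)$. Let $\Omega^{(2)}$ be the set of $(v,v')$ such that $(v_1,\dots,v_q,v'_{q+1},\dots,v'_N)\in\Omega$ for all $0\leq q\leq N$. It is an open neighborhood of the diagonal of $\Omega$. Changing one variable at a time gives
\[ f(v)-f(v')=\sum_q(v_q-v'_q)\,f_q(v,v'),\qquad f_q\in\cH(\Omega^{(2)}). \]
The point $(\xi_i,\alpha(\xi_{i'}))$ lies in the component of $(\xi_i,\xi_i)$, hence in $O(\Omega^{(2)})$. So we can substitute $v'=\alpha$ and obtain an identity in $G_{i\amalg i'}$. Each $v_q-\alpha_q$ maps to zero in $\pi_0R$, and the claim follows.

Taking $\alpha=\mathrm{id}$ shows that $\sim$ is reflexive. So it is an equivalence relation, and it contains the one that defines $\colim G_i$. Apply this to $i=(h^{\C^0},\C[z_1,z_2])$, mapped by $(b,c)$, and to the germs $e^{z_1}-z_2$ and $0$. We find $e^{z_1}-z_2\in J_{i\amalg i\amalg j}$ for some $j$, which is the assertion.
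\end{proof}

\begin{proof}[Proof of (2)$\Rightarrow$(3)]
Let $b\in\pi_0(R_V)$. By Lemma~\ref{lem:sheafify}(1), $\pi_0R\an$ is the sheafification of $V\mapsto\pi_0((R_V)\an)$. Working locally on $V$, we can therefore assume that $\exp(b)=c$ in $\pi_0((R_V)\an)$ for some $c\in\pi_0(R_V)$. Apply Lemma~\ref{lem:witness} to $(A_V,R_V,\cO_V)$.

Let $\omega=(u,w)\in\Omega$. By Proposition~\ref{prop:exp} there are an open neighborhood $U_\omega\subset U$ of $u$, a monic $P\in\cH(U_\omega)[T]$, and $s\in\cH(U_\omega)[z]$ with $s(\omega)\neq0$, such that
\[ s\,P(z_1)\in(p_1,\dots,p_l)\,\cH(U_\omega)[z]. \]
The open subsets $\Omega_\omega=\Omega\cap(U_\omega\times\C^n)\cap\{s\neq0\}$ cover $\Omega$. As $\cO$ is a $\Tan$-structure, we can assume, again locally on $V$, that $\xi\in\cO_V(\Omega_\omega)$ for some $\omega$. Since $A\to\cO$ is local, the given point of $A_V(U)$ then lies in $A_V(U_\omega)$. We obtain a homomorphism $\cH(U_\omega)[z]\to\pi_0(R_V)$ which kills the $p_j$ and whose restriction to $\cH(U_\omega)$ factors through $\pi_0(A_V\alg)$. The image of $s$ is invertible in $\cO_V\alg$, hence in $R_V$. Thus $P(b)=0$.
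\end{proof}

Theorem~\ref{thm:integral} is proved.

\begin{rem}\label{rem:smooth}
The implication (3)$\Rightarrow$(1) fails for $C^\infty$ structures. Let $\cX=\cS$, let $A$ be the ring of smooth germs at $0$ in a variable $x$, and let $R=A\alg[z]/(z^2-x)$, augmented at the origin. Then $R\an$ is the ring of smooth germs in $z$. A nonzero germ vanishing for $x\geq0$ lies in the kernel of $R\to R\an$.
\end{rem}

\subsection{Removing the augmentation}\label{subsec:unsliced}
By a \emph{continuous map} from $V\in\cX$ to $U\in\Tan$ we mean a map from the open subsets of $U$ to the subobjects of $V$ that preserves finite meets and all joins. Continuous maps to $U$ form a sheaf of sets $K(U)$. The functor $K$ is a $\Tan$-structure. It preserves products because $U$ is locally compact \cite[II.2.13]{Johnstone}, and the other two axioms are immediate.

For any $\Tan$-structure $B$, a section $V\to B(U)$ defines the continuous map $\Omega\mapsto V\times_{B(U)}B(\Omega)$. This gives a local morphism $B\to K$. Locality forces any such morphism to be given by this formula. So $K$ is a final object of $\Strloc_{\Tan}(\cX)$.

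\begin{lem}\label{lem:augmentation}
Let $R$ be an integral sheaf of local $A\alg$-algebras. There is a unique morphism of $A\alg$-algebras $R\to K\alg$, and it is local.
\end{lem}

\begin{proof}
Since $K$ is discrete, we can work with $\pi_0R$ and $\pi_0A\alg$. For an open subset $D\subset\C$, let $\Sigma_dD\subset\C^d$ be the open set of monic polynomials of degree $d$ with all roots in $D$. A \emph{$D$-polynomial} is a monic polynomial over $A\alg$ whose coefficients lie in $A(\Sigma_dD)$. For a section $r$ over $V$, let $[r\in D]$ be the largest subobject of $V$ on which $r$ is locally a root of a $D$-polynomial. We show that $D\mapsto[r\in D]$ is a continuous map $\bar r\colon V\to\C$.

It is monotone, and $[r\in\C]=V$ by integrality. Let $D=\bigcup D_\alpha$. Locally on $\Sigma_dD$, the universal polynomial is a product of monic factors with holomorphic coefficients and invertible pairwise resultants, each with roots in a single $D_\alpha$. The values of these factors at $r$ are pairwise comaximal. As $R$ is local, locally all but at most one of them are invertible. So if their product vanishes, then locally one of them does. (If $d=0$, it can vanish only over the initial object.) Hence $[r\in D]=\bigvee[r\in D_\alpha]$.

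If $D$ and $D'$ are disjoint, the resultant of a $D$-polynomial and a $D'$-polynomial is invertible, so $[r\in D]\wedge[r\in D']$ is empty. For arbitrary $D,D'$, let $D_1$ be open with $\overline{D_1}\subset D$. From $D'=(D\cap D')\cup(D'\setminus\overline{D_1})$ we get
\[ [r\in D_1]\wedge[r\in D']\leq[r\in D\cap D']. \]
The join over all such $D_1$ shows that binary meets are preserved.

Next, two continuous maps $\phi,\psi$ to $\C$ with $\phi(D)\leq\psi(D)$ for all $D$ are equal. Indeed, if $\overline{D_1}\subset D$, then $\psi(D_1)$ is disjoint from $\phi(\C\setminus\overline{D_1})$, hence contained in $\phi(D)$.

Let $r$ be a root of a $D$-polynomial $P$ and $r'$ a root of a $D'$-polynomial $P'$. Apply the Cayley--Hamilton theorem to $T+T'$ acting on $\pi_0A\alg[T,T']/(P(T),P'(T'))$. It shows that $r+r'$ is a root of a $D''$-polynomial for every open $D''\supset D+D'$. By the previous paragraph, $\overline{r+r'}=\bar r+\bar r'$. Products are treated in the same way. The polynomials $T-a$ show that $r\mapsto\bar r$ extends $A\alg\to K\alg$.

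Any morphism of $A\alg$-algebras $R\to K\alg$ sends a root of a $D$-polynomial to a continuous map with values in $D$. By the same comparison, it equals $r\mapsto\bar r$. Finally, if $\bar r$ is invertible, then $r$ is locally a root of a $\C^\times$-polynomial. Such a polynomial has invertible constant term, so $r$ is invertible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unsliced}]
We have $\Strloc_{\Tan}(\cX)_{A/}\simeq\Strloc_{\Tan}(\cX)_{A//K}$. By Theorem~\ref{thm:integral} and Lemma~\ref{lem:sheafify}, its integral objects are equivalent to the integral $A\alg$-algebras equipped with a local morphism to $K\alg$. These are sheaves of local algebras, because $K\alg$ is one. By Lemma~\ref{lem:augmentation}, forgetting the morphism to $K\alg$ is an equivalence onto the integral sheaves of local algebras.
\end{proof}

\section{Square-zero extensions}\label{sec:squarezero}

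Let $\cT$ be a Hadamard pregeometry over a $\mathbb Q$-algebra $k$, and let $f\colon A\to B$ be a local morphism of $\cT$-structures on $\cX$. We use the definitions of \cite[\S2]{Porta}. For $M\in\Sp(\Strloc_\cT(\cX)_{/B})$, the space of analytic derivations is
\[ \Der_A(B,M)=\Map_{A//B}(B,\Omega^\infty M). \]
A derivation $d$ and the zero derivation $d_0$ determine a commutative square
\[ \begin{tikzcd}
A\arrow{r}{f}\arrow{d}[swap]{f}&B\arrow{d}{d}\\
B\arrow{r}{d_0}&\Omega^\infty M.
\end{tikzcd} \]
One calls $f$ an \emph{analytic square-zero extension} if this square is a pullback for some $M$ and $d$. The same definitions for $\Tdisc$ give the algebraic notions.

\begin{thm}\label{thm:squarezero}
Suppose that $f\alg$ is an effective epimorphism, or that $\cT=\Tan$ and $B\alg$ is integral over $A\alg$. Then:
\begin{enumerate}
\item the map $\Der_A(B,M)\to\Der_{A\alg}(B\alg,\Phi_BM)$ is an equivalence for every $M$;
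\item $f$ is an analytic square-zero extension if and only if $f\alg$ is a square-zero extension.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\cO=B$. The unit at $B\alg$ is an equivalence, by Theorem~\ref{thm:infinitesimal} in the first case and Theorem~\ref{thm:integral} in the second. So (1) follows from Lemma~\ref{lem:sheafify}(2). By Theorem~\ref{thm:modules} and (1), every algebraic derivation into a $B\alg$-module comes from an analytic one. Since $(-)\alg$ preserves and reflects pullbacks, (2) follows.
\end{proof}

Recall that $f\alg$ is an \emph{$n$-small extension}, for $n\geq0$, if its fiber $I$ is $n$-connective and $2n$-truncated, and the multiplication $I\otimes_{A\alg}I\to I$ is nullhomotopic.

\begin{cor}
If $f\alg$ is an $n$-small extension, then $f$ is an analytic square-zero extension.
\end{cor}

\begin{proof}
The fiber is connective, so $f\alg$ is an effective epimorphism. Every $n$-small extension of commutative algebras is a square-zero extension by \cite[7.4.1.26]{HA}, applied here to sheaves of $k$-module spectra on $\cX$. Now use Theorem~\ref{thm:squarezero}.
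\end{proof}

\appendix

\section{A transcendence result}\label{app:exp}

The proof below compares the pole of a derivative with that of a logarithmic derivative. This device is classical in differential algebra; see \cite{Ax,Rosenlicht}.

\begin{prop}\label{prop:exp}
Let $A_0=\C\{u_1,\dots,u_m\}$ and $w\in\C^n$, with $n\geq2$. Let $J\subset A_0[z_1,\dots,z_n]$ be an ideal such that $e^{z_1}-z_2\in J\,\C\{u,z-w\}$. Then $s\,P(z_1)\in J$ for some monic $P\in A_0[T]$ and some $s\in A_0[z]$ with $s(0,w)\neq0$.
\end{prop}

\begin{proof}
Put $\mathfrak n=(u,z-w)$ and $S=A_0[z]_{\mathfrak n}$. We must show that $z_1$ is integral over $A_0$ in $S/JS$. This can be checked modulo each of the finitely many minimal primes of $S/JS$. So we can assume that $J=(p_1,\dots,p_l)$ is a prime contained in $\mathfrak n$. Then $w_2=e^{w_1}\neq0$. Put $D=A_0[z]/J$, and suppose that $z_1\in D$ is not integral over $A_0$.

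\emph{Step 1: an algebraic relation.} Let $M$ be the free $A_0[z]$-module on the $du_i$ and $dz_j$. Let $M'$ be the submodule generated by $JM$ and the differentials $dp_1,\dots,dp_l$. The element
\[ \theta=z_2\,dz_1-dz_2=d(e^{z_1}-z_2)-(e^{z_1}-z_2)\,dz_1 \]
of $M$ vanishes in $(M/M')\otimes_{A_0[z]}\C\{u,z-w\}$. The map $S\to\C\{u,z-w\}$ is faithfully flat, as it is a local map of noetherian local rings inducing an isomorphism of completions. So $\sigma\theta\in M'$ for some $\sigma\in A_0[z]\setminus\mathfrak n$. Note that $\sigma z_2\neq0$ in $D$.

\emph{Step 2: an arc along which $z_1$ has a pole.} Let $Z$ be the closure of $\Spec D$ in $(\mathbb P^1)^n_{A_0}$, with its reduced structure. It is an integral scheme, proper over $A_0$, so its ring of global functions is finite over $A_0$. As $z_1$ is not integral, $Z$ meets $\{z_1=\infty\}$. Choose a closed point of the intersection. By properness it lies over the closed point of $\Spec A_0$, and its residue field is $\C$. Its local ring $E$ on $Z$ is a noetherian domain with the same fraction field as $D$, and $1/z_1$ lies in the maximal ideal $\mathfrak m_E$.

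Since $D[1/(\sigma z_2)]$ is a finitely generated $A_0$-algebra, it is contained in $E[1/h]$ for some nonzero $h\in\mathfrak m_E$. A noetherian local domain of dimension at least two has infinitely many primes of height one, and only finitely many of them contain a given nonzero element. By induction we find a prime $\mathfrak q$ of $E$ with $h\notin\mathfrak q$ and $\dim E/\mathfrak q=1$. Complete $E/\mathfrak q$, divide by a minimal prime, and normalize. The result is isomorphic to $\C[[t]]$. We get a local $\C$-homomorphism $\gamma\colon E\to\C[[t]]$ with $\gamma(h)\neq0$. It extends to $E[1/h]\to\C((t))$. Thus $\gamma$ is defined on $D$, the series $\gamma(\sigma z_2)$ is nonzero, and $\gamma(z_1)$ has a pole.

\emph{Step 3: the contradiction.} The restriction of $\gamma$ to $A_0$ is a local $\C$-homomorphism to $\C[[t]]$. It is therefore given by substitution of power series and obeys the chain rule. Consider the $\gamma$-linear map $M\to\C((t))$ with $du_i\mapsto\gamma(u_i)'$ and $dz_j\mapsto\gamma(z_j)'$. It sends $dp_q$ to $\gamma(p_q)'=0$, so it kills $M'$. Applying it to $\sigma\theta$ gives
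\[ \gamma(z_1)'=\gamma(z_2)'/\gamma(z_2). \]
The left side has a pole of order at least two, and the right side has at most a simple pole. This is a contradiction.
\end{proof}

\section{On negligible presheaves}\label{app:negligible}

For $V\in\cC$, sheafification induces a left exact localization
\[ \PSh(\cC_{/V})\simeq\PSh(\cC)_{/V}\longrightarrow\cX_{/V}. \]
On spectrum objects this gives a symmetric monoidal functor that preserves colimits and commutes with $\Omega^\infty$. A presheaf of spectra on $\cC_{/V}$ is \emph{negligible} if this functor sends it to zero.

Negligible presheaves are closed under colimits, shifts, retracts and tensor products with arbitrary presheaves. By the bar construction, the same holds for relative tensor products. Sheafification commutes with pullback along $g\colon V'\to V$ and with the forgetful functor $\PSh(\cC)_{/V}\to\PSh(\cC)$. So negligible presheaves are preserved by the restriction $g^*$, and by the left Kan extension $j_{V!}$ along $j_V\colon\cC_{/V}\to\cC$.

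\begin{prop}\label{prop:diagonal}
Let $N$ be a presheaf of spectra on $\cE=\Fun(\Delta^1,\cC)$. Suppose that for each $V$ the presheaf $W\mapsto N(W\to V)$ on $\cC_{/V}$ is negligible. Then $V\mapsto N(\mathrm{id}_V)$ is negligible on $\cC$.
\end{prop}

\begin{proof}
Let $i_V\colon\cC_{/V}\to\cE$ be the inclusion of the fiber of the target functor. Let $s\colon\cE\to\cC$ be the source functor and $\delta\colon\cC\to\cE$ the diagonal. Since $\delta$ is left adjoint to $s$, we have $\delta^*\simeq s_!$ on presheaves. Hence
\begin{equation}\label{eq:diagonal}
\delta^*i_{V!}\simeq j_{V!}.
\end{equation}
Moreover, for a presheaf $M$ on $\cC_{/V}$, the natural map
\begin{equation}\label{eq:fibers}
\colim_{g\in\Map(V',V)}g^*M\longrightarrow i_{V'}^*\,i_{V!}M
\end{equation}
is an equivalence. Both sides preserve colimits, so it is enough to check this on representables. There it says that the fiber of $\Map_\cE(W'\to V',W\to V)\to\Map(V',V)$ over $g$ is $\Map_{/V}(W',W)$.

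Consider the comonad $T=\bigoplus_Vi_{V!}\,i_V^*$. By \eqref{eq:fibers}, it preserves the hypothesis on $N$. By \eqref{eq:diagonal}, each $\delta^*T^{q+1}N$ with $q\geq0$ is then negligible. The functors $i_V^*$ are jointly conservative, preserve colimits, and split the augmented bar resolution $T^{\bullet+1}N\to N$. So $N\simeq|T^{\bullet+1}N|$, and $\delta^*N\simeq|\delta^*T^{\bullet+1}N|$ is negligible.
\end{proof}

\end{document}
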